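\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{\textsc{Theorem}}[section]
\newtheorem{lem}[teo]{\textsc{Lemma}}
\newtheorem{propos}[teo]{\textsc{Proposition}}
\newtheorem{concl}[teo]{\textsc{Conclusion}}
\theoremstyle{definition}
\newtheorem{rk}[teo]{\textsc{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{\mathcal H_{\rm f}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Or}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\Hper}{H_{\rm per}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\Cb}{C^\infty_{\rm b}}
\newcommand{\moy}{\mathbin{\sharp}}
\newcommand{\e}{\mathrm e}
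\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\assume}[2]{\medskip\noindent\textbf{Assumption #1.} \emph{#2}\medskip}

\title{\textbf{Effective models for weak and strong magnetic fields:}\\
\Large a short derivation from one intertwining equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Nittis and Panati proved that the Hamiltonian of an electron in a
periodic potential and a magnetic field, restricted to an almost-invariant
subspace, is approximately unitarily equivalent to a Hofstadter-like operator
when the field is weak, and to a Harper-like operator when it is strong.
We give a short proof of both theorems, with all their conclusions.
The equation $HW=WG$ is solved order by order in an algebra of rapidly
decreasing difference operators. The projection, the unitary and the
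effective Hamiltonian then come from two polar decompositions.
The weak-field proof works in any dimension. In a strong field it decouples
the full Hamiltonian to all orders, where the original theorem stops at
order three or five.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

An electron in a two-dimensional crystal and a uniform magnetic field sees
two lengths, the lattice spacing and the magnetic length. In units in which
the cell of the lattice $\Gamma$ has area one, its motion is generated by the
\emph{Bloch-Landau Hamiltonian}
\begin{equation}\label{BL}
H_{\rm BL}=\tfrac12\Big(-i\nabla-A_\Gamma(x)-\frac{\iota B}{2}\,x^\perp\Big)^2+V_\Gamma(x),
\qquad x^\perp=(-x_2,x_1).
\end{equation}
Here $A_\Gamma$ and $V_\Gamma$ are periodic, $B>0$ is the strength of the
field and $\iota=\pm1$ is the sign of the charge.

Simpler models are available when the two lengths are very different.
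For $B=\eps\to0$, Peierls' substitution associates with a Bloch band
$\E_*(k)$ the \textbf{Hofstadter-like Hamiltonian}
$\E_*\big(k-\frac\iota2(i\eps\nabla_k)^\perp\big)$.
For $B=\delta^{-2}\to\infty$, one associates with a Landau level the
\textbf{Harper-like Hamiltonian} $V_\Gamma(R)$, where $R$ is the centre of the
cyclotron orbit, whose two components do not commute.

Quantities such as the Hall conductance are not determined by the spectrum.
For this reason De Nittis and Panati \cite{DP10} asked for a
\textbf{unitarily effective model}: an orthogonal projection $\Pi$ which almost
commutes with the Hamiltonian $H$, and a unitary $U$ which maps $\Ran\Pi$ onto
a fixed space and carries $\Pi H\Pi$ into the simpler operator, up to
computable corrections. Their main results, Theorems 3.12 and 4.7 of
\cite{DP10}, provide such a model in each regime.

Their proof follows space-adiabatic perturbation theory \cite{PST03,Teu03}.
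One constructs a Moyal resolvent locally in phase space, estimates it in
classes of operator-valued symbols and integrates it to a formal projection.
A second recursion gives a formal unitary. Both are resummed, quantized and
then corrected to exact operators. The symbol estimates are done separately
in the two regimes.

In this paper both theorems are deduced from one statement,
Proposition~\ref{main}. We look for a map $W$ from the reference space into
the physical space, and an operator $G$ on the reference space, such that
\begin{equation}\label{HW}
HW=WG+\Or(\eps^\infty).
\end{equation}
We do not ask that $W$ be isometric or that $G$ be self-adjoint. Each order
of \eqref{HW} is then one linear equation, which the gap condition solves.
Afterwards $\Pi$ is the orthogonal projection onto $\Ran W$, and $U$ is given
by a closed formula. Two observations keep the analysis elementary.
First, in both regimes the symbols are periodic in the momentum. Their
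quantizations are thus sums of weighted shifts, which are bounded by the
triangle inequality and multiplied by an exact convolution formula.
Second, the unbounded operator $H$ is applied only to rapidly decreasing
functions. The linear growth of the vector potential, and the growth in the
oscillator variables at strong field, then cost only harmless polynomial
factors.

The construction needs no parametrix, no recursion for $\Pi$ or $U$, and no
Calder\'on--Vaillancourt theorem, and it uses no lemma of \cite{DP10}.
The general composition theorem for Weyl operators is quoted once, after all
operators have been constructed and estimated, to express their symbols in
the convention of \cite{DP10}.

\begin{rk}[historical overview]
The spectral justification of the two models is due to Bellissard
\cite{Bel88}, Helffer and Sj\"ostrand \cite{HS89} and Nenciu \cite{Nen91}.
Equation \eqref{HW} is the equation for Bloch's wave operator \cite{Blo58},
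and the normalization $W(W^*W)^{-1/2}$ is that of des Cloizeaux \cite{dC60}.
Wannier functions dressed with a magnetic phase go back to Luttinger
\cite{Lut51} and are basic in \cite{HS89,Nen91}; for their field-dependent
corrections see Wannier \cite{Wan62}. Our formula for $U$ is a variant of
Sz.-Nagy's \cite[\S I.4.6]{Kato}.

The closest earlier work is that of Dimassi, Guillot and Ralston \cite{DGR04},
and the idea of solving \eqref{HW} recursively in place of constructing a
Moyal projection is found there. They treat a simple band, with a remark on
families of bands, for smooth periodic and bounded external potentials.
They use the pseudodifferential calculus in a two-scale space with doubled
variables, impose isometry order by order, and obtain an approximate projection
of finite order in that space. What we add is a realization of the recursion
in the physical space without that calculus, under the hypotheses of
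\cite{DP10} and in both regimes, together with the exact $\Pi$ and $U$.

The later treatments \cite{DL11,FT16} keep the scheme of \cite{PST03}.
Cornean, Helffer and Purice \cite{CHP26} dispense with slow variation and with
a global frame, using the magnetic calculus, and obtain errors of fixed order.
Cornean, Peluso and Thorn \cite{CPT26} give an elementary construction of
$\Pi$ for bounded lattice Hamiltonians, including topologically non-trivial
bands. They iterate on projections, with a Riesz integral at each order, and
leave the extension of their construction to the continuum as an open question.
Like \cite{DP10}, we assume slow variation and a global frame.
\end{rk}

\section{Description of the model}

Let $\Gamma\subset\R^d$ be a lattice with a fundamental cell $M$ of volume
one, and let $\Gamma^*$ be the dual lattice. All potentials are real, and
$A_\Gamma$, $V_\Gamma$ are $\Gamma$-periodic. We write $\Cb$ for the smooth
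functions that are bounded together with all their derivatives.

\assume{(A$_{\rm w}$) [internal potentials, weak form]}{$A_\Gamma$ is of class
$C^1$ and $V_\Gamma\in L^p_{\rm loc}$, with $p=2$ if $d\le3$ and $p>d/2$ if $d\ge4$.}

\assume{(A$_{\rm s}$) [internal potentials, strong form]}{$d=2$, and
$A_\Gamma$ and $V_\Gamma$ are smooth.}

\assume{(B) [external potentials]}{$\phi$ and the first derivatives of $A$
belong to $\Cb$.}

\noindent Assumption (B) covers the potentials
$A(\eta)=A_0(\eta)+\frac\iota2\eta^\perp$, $A_0\in\Cb$, of \cite{DP10}.
The weak-field Hamiltonian is
\begin{equation}\label{Heps}
H^\eps=\tfrac12\big(-i\nabla-A_\Gamma(x)-A(\eps x)\big)^2+V_\Gamma(x)+\phi(\eps x).
\end{equation}
It is essentially self-adjoint on $C_c^\infty(\R^d)$ under (A$_{\rm w}$) and (B).
Indeed this holds without $V_\Gamma$ \cite[Theorem X.34]{RS}, and $V_\Gamma$ has
relative bound zero with respect to the Laplacian \cite[Theorem XIII.96]{RS},
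hence with respect to the magnetic Laplacian \cite[Theorem 2.4]{AHS78}.

All statements below are for a sufficiently small parameter. The notation
$\Or(\eps^n)$ refers to the operator norm, densely defined bounded operators
being identified with their closures, and $\Or(\eps^\infty)$ means
$\Or(\eps^n)$ for every $n$.

\section{The intertwining equation}

\subsection{Symbols and quantization}

We treat two cases together. Each is specified by a lattice $\Lambda$, a
constant $\hbar$ and a measure space $\Omega$:
\[
\begin{array}{llll}
\text{(Hof)}&\Lambda=\Gamma\subset\R^d,&\hbar=\eps,&\Omega=\eps\Gamma\text{ with counting measure};\\
\text{(Har)}&\Lambda=2\pi\Z\subset\R,&\hbar=\iota\eps^2,&\Omega=\R\text{ with Lebesgue measure}.
\end{array}
\]
For a Fr\'echet space $E$, let $\A(E)$ be the space of $E$-valued \emph{symbols}
\[
a(\eps,k,\eta)=\sum_{\gamma\in\Lambda}a_\gamma(\eps,\eta)\,\e^{-ik\cdot\gamma},
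\qquad \eps\in[0,1],
\]
which are $\Cb$ in all three variables; $k$ and $\eta$ range over $\R^d$,
respectively $\R$. Equivalently, every derivative of $a_\gamma$ decreases
rapidly in $\gamma$, uniformly in $(\eps,\eta)$.

The \emph{principal part} of $a$ is its value at $\eps=0$. We write $a\equiv b$
if the principal parts agree, that is, if $a-b\in\eps\A(E)$. We write
$a\asymp b$ if the Taylor series at $\eps=0$ agree. A linear space $\V$ with
$\eps\V\subset\V$ is \emph{closed under resummation} if, for any
$v_0,v_1,\ldots\in\V$, there is $v\in\V$ with
$v-\sum_{j<n}\eps^jv_j\in\eps^n\V$ for all $n$.
By Borel's lemma (Lemma~\ref{borel}), $\A(E)$ has this property.

If $E_1,E_2$ are Hilbert spaces and $a\in\A(\B(E_1,E_2))$, define
$\Op(a):L^2(\Omega;E_1)\to L^2(\Omega;E_2)$ by
\begin{equation}\label{Op}
(\Op(a)f)(\eta)=\sum_{\gamma\in\Lambda}a_\gamma(\eps,\eta-\hbar\gamma/2)\,f(\eta-\hbar\gamma).
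\end{equation}
This is the Weyl quantization with $[\eta,k]=i\hbar$, written out for a periodic
symbol. Directly from \eqref{Op},
\[
\|\Op(a)\|\le\sum_\gamma\sup\|a_\gamma\|,\qquad
\Op(a)^*=\Op(a^\dagger),\qquad \Op(a)\Op(b)=\Op(a\moy b),
\]
where $\dagger$ is the pointwise adjoint and
\begin{equation}\label{product}
(a\moy b)_\gamma(\eps,\eta)=\sum_{\alpha+\beta=\gamma}
a_\alpha(\eps,\eta+\hbar\beta/2)\,b_\beta(\eps,\eta-\hbar\alpha/2).
\end{equation}
Derivatives of the right side produce only powers of $\alpha$ and $\beta$, so
$a\moy b$ is a symbol. Its expansion in $\hbar$ is the Moyal series; in
particular $a\moy b\equiv ab$.

We call a family of operators \emph{classical}, with symbol $a$, if it equals
$\Op(a)+\Or(\eps^\infty)$. Sums, products and adjoints of classical families are
classical.

\begin{lem}\label{calc}
{\upshape(i)} The symbol of a classical family is unique up to $\asymp$.

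{\upshape(ii)} If $T$ is classical with symbol $t$ and $t^\dagger t\equiv1$,
then $(T^*T)^{-1/2}$ is classical with principal part $1$.
\end{lem}

\begin{proof}
(i) Testing \eqref{Op} on functions concentrated at one point gives
$\|a_\gamma(\eps,\eta)\|\le\|\Op(a)\|$ for $\eta\in\Omega+\hbar\gamma/2$.
These sets become dense as $\eps\to0$. So $\Op(a)=\Or(\eps^\infty)$ forces
$a\equiv0$. Divide by $\eps$ and repeat.

(ii) We have $T^*T=1+\eps\Op(b)+\Or(\eps^\infty)$ for some symbol $b$. By the
binomial series, any resummation of $\sum_j\binom{-1/2}{j}\eps^jb^{\moy j}$ is a
symbol of $(T^*T)^{-1/2}$.
\end{proof}

\subsection{Main result: from an intertwiner to an effective model}

Let $\Hf$ be a Hilbert space and $H$ an $\eps$-dependent self-adjoint operator
in $L^2(\Omega;\Hf)$. Let $E\subset\Hf$ be a continuously embedded Fr\'echet
space. We regard elements of $E^m$ as maps $\C^m\to E$, and write $M_m$ for the
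$m\times m$ matrices. By \eqref{product}, $\A(E^m)\moy\A(M_m)\subset\A(E^m)$.
Let $\V\subset\A(E^m)$ be a space of \emph{trial symbols}, closed under
resummation. We make two hypotheses.

\begin{itemize}
\item[(H1)] There is a linear map $\sH:\V\to\A(E^m)$, commuting with
multiplication by $\eps$, such that $\Ran\Op(w)\subset\Dom H$ and
$H\Op(w)=\Op(\sH w)$ for all $w\in\V$.
\item[(H2)] There are $w^0\in\V$ and $g^0\in\A(M_m)$ with
$w^{0\dagger}w^0\equiv1$ and $\sH w^0\equiv w^0g^0$. For every $r\in\A(E^m)$ there
are $v\in\V$ and $c\in\A(M_m)$ such that
\begin{equation}\label{homol}
\sH v-vg^0-w^0c\equiv r .
\end{equation}
\end{itemize}
To fix the reference space, take an isometry $\chi:\C^m\to\Hf$ and set
\[
\pi_{\rm r}=\chi\chi^\dagger,\qquad X=\Op(\chi)=1\otimes\chi,\qquad
\Pi_{\rm r}=XX^*=1\otimes\pi_{\rm r}.
\]

\begin{propos}\label{main}
Assume {\upshape(H1)} and {\upshape(H2)}, and let $u^0\in\A(\B(\Hf))$ be
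unitary-valued with $u^0w^0\equiv\chi$. Then, for all $N\in\mathbb N$ and
$t\in\R$, the following holds with operators independent of $N$ and $t$.

\smallskip\noindent\textbf{1. Almost-invariant subspace:} there is a classical
orthogonal projection $\Pi$, with symbol $\pi\equiv w^0w^{0\dagger}$, such that
$H\Pi$ is classical and
\begin{equation}\label{C1}
[H,\Pi]=\Or(\eps^\infty),\qquad
\|(1-\Pi)\,\e^{-itH/\eps}\,\Pi\|\le C_N\,\eps^N|t|.
\end{equation}
\textbf{2. Effective dynamics:} there are a classical unitary $U$, with symbol
$u\equiv u^0$, and $h=h^\dagger\in\A(M_m)$, $h\equiv g^0$, such that
$\Heff:=\Op(\chi h\chi^\dagger)$ satisfies
\begin{gather}
U\Pi U^{-1}=\Pi_{\rm r},\qquad U\Pi H\Pi U^{-1}=\Heff+\Or(\eps^\infty),\label{C2}\\
\big\|\big(\e^{-itH/\eps}-U^{-1}\e^{-it\Heff/\eps}U\big)\Pi\big\|\le C_N\,\eps^N|t|.\label{C3}
\end{gather}
Moreover $\chi h\chi^\dagger\asymp u\moy\pi\moy(\sH\pi)\moy u^\dagger$, where
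$\sH\pi$ denotes the symbol of $H\Pi$.
\end{propos}

\subsection*{Proof of Proposition \ref{main}}

\subsubsection*{Step 1. The recursion}
Put $\rho(w,g)=\sH w-w\moy g$. By (H2), $\rho(w^0,g^0)\equiv0$. Suppose that
$w\equiv w^0$, $g\equiv g^0$ and $\rho(w,g)=-\eps^nr$ with $n\ge1$. If $v,c$ solve
\eqref{homol}, then
\[
\rho(w+\eps^nv,\,g+\eps^nc)=\eps^n\big(\sH v-v\moy g-w\moy c-r-\eps^nv\moy c\big)
\in\eps^{n+1}\A(E^m).
\]
Iterate, and resum the corrections to obtain $w\in\V$ and $g\in\A(M_m)$.
Changing the arguments of $\rho$ by multiples of $\eps^n$ changes its value by a
multiple of $\eps^n$. Hence $\rho(w,g)\asymp0$, which is \eqref{HW} for
$W=\Op(w)$ and $G=\Op(g)$.

\subsubsection*{Step 2. Almost-invariant subspace}
Since $w^\dagger w\equiv1$, Lemma~\ref{calc} shows that
\[
S=(W^*W)^{-1/2},\qquad J=WS,\qquad \Pi=JJ^*
\]
are classical. Here $J$ is an isometry and $\Pi$ is the orthogonal projection
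onto $\Ran W$. By (H1), $HJ=\Op(\sH w)S$ is classical too. Thus the bounded
self-adjoint operator $J^*HJ$ has a symbol $h\equiv w^{0\dagger}\sH w^0\equiv g^0$.
Replacing $h$ by $(h+h^\dagger)/2$, we may assume $h=h^\dagger$.
As $(1-\Pi)W=0$, we have $(1-\Pi)HJ=(1-\Pi)(HW-WG)S=\Or(\eps^\infty)$. Therefore
\begin{equation}\label{HJ}
HJ=J\Op(h)+\Or(\eps^\infty).
\end{equation}
So $H\Pi$ is self-adjoint up to $\Or(\eps^\infty)$, and this is the first claim
in \eqref{C1}. For later use, note that if $q$ is the symbol of $S^2W^*$, then
\begin{equation}\label{piq}
\pi\asymp w\moy q,\qquad \sH\pi\asymp(\sH w)\moy q.
\end{equation}

\subsubsection*{Step 3. Construction of the intertwining unitary}
Set
\[
T=XJ^*+(1-\Pi_{\rm r})\Op(u^0)(1-\Pi),\qquad U=T(T^*T)^{-1/2}.
\]
Since $\chi\equiv u^0w^0$, the operator $T$ has the same principal part as
$u^0$. Hence $T^*T$ and $TT^*$ are both $1+\Or(\eps)$, and $U$ is unitary.
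By Lemma~\ref{calc} it is classical, with symbol $u\equiv u^0$.
From $TJ=X$ and $T^*X=J$ we get $T^*TJ=J$. Thus $UJ=X$ exactly.

\subsubsection*{Step 4. Effective dynamics}
The identity $UJ=X$ gives $U\Pi U^{-1}=XX^*$ and
$U\Pi H\Pi U^{-1}=X(J^*HJ)X^*$. This proves \eqref{C2}, and the formula for
$\chi h\chi^\dagger$ follows by Lemma~\ref{calc}(i). By \eqref{HJ} and Duhamel's
formula,
\[
D:=\e^{-itH/\eps}J-J\e^{-it\Op(h)/\eps}\quad\text{satisfies}\quad
\|D\|\le\eps^{-1}|t|\,\|HJ-J\Op(h)\|\le C_N\eps^N|t|.
\]
The operator in \eqref{C3} is $DJ^*$, and the one in the second part of
\eqref{C1} is $(1-\Pi)DJ^*$.\qed

\section{Space-adiabatic theory for the Hofstadter regime}

\subsection{The Bloch-Floquet transform and the gap condition}

Let $\Hf=L^2(M)=L^2(\R^d/\Gamma)$ and $\mathcal D=H^2(\R^d/\Gamma)$. For
$\gamma^*\in\Gamma^*$, let $\tau(\gamma^*)$ be multiplication by
$\e^{i\theta\cdot\gamma^*}$ on $\Hf$. A function $\varphi:\R^d\to\Hf$ is
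\emph{equivariant} if $\varphi(k-\gamma^*)=\tau(\gamma^*)\varphi(k)$. The transform
\[
(\mathcal Zf)(k,\theta)=\sum_{\gamma\in\Gamma}\e^{-ik\cdot(\gamma+\theta)}f(\gamma+\theta)
\]
is unitary from $L^2(\R^d)$ onto the space $\mathcal H_\tau$ of locally square
integrable equivariant functions, normed by the mean square over a dual cell.
It turns the position into $i\nabla_k$ and the momentum into $-i\nabla_\theta+k$.
For $s=0,2$, let $\mathcal F^s$ be the Fr\'echet space of functions $f(y)$ with
$\langle y\rangle^Nf\in H^s(\R^d)$ for all $N$. By these two rules and Sobolev's
inequality in $k$,
\begin{equation}\label{Ziso}
\mathcal Z:\mathcal F^s\longrightarrow
\big\{\varphi\in C^\infty(\R^d;H^s(\R^d/\Gamma)):\varphi\text{ equivariant}\big\}
\quad\text{is an isomorphism.}
\end{equation}

The periodic Hamiltonian $\Hper=\frac12(-i\nabla-A_\Gamma)^2+V_\Gamma$ has fibres
$\Hper(k)=\frac12(-i\nabla_\theta+k-A_\Gamma)^2+V_\Gamma$. By the Kato--Rellich
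theorem they are self-adjoint on $\mathcal D$, with compact resolvent. They are
polynomial in $k$, and $\Hper(k-\gamma^*)=\tau(\gamma^*)\Hper(k)\tau(\gamma^*)^{-1}$.
Let $\E_n(k)$ be the eigenvalues, in increasing order.

\assume{(C) [gap condition]}{There is a set $\mathcal I$ of $m$ consecutive
indices such that $|\E_n(k)-\E_j(k)|\ge C_g>0$ for all $k$, all $n\in\mathcal I$
and all $j\notin\mathcal I$.}

\assume{(D) [smooth frame]}{The range of the corresponding spectral projection
$P(k)$ has an orthonormal basis $\psi(k)=(\psi_1(k),\ldots,\psi_m(k))$ which is
smooth and equivariant.}

\noindent The gap is only local in $k$: the ranges of the bands may overlap.
By the Riesz formula, used locally, $P(k)$ is smooth with values in
$\B(\Hf,\mathcal D)$. Hence $\psi=P\psi$ is smooth with values in $\mathcal D^m$,
and $\E(k):=\psi(k)^\dagger\Hper(k)\psi(k)$ is a smooth periodic Hermitian matrix.

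Fix an isometry $\chi:\C^m\to\Hf$, and any smooth family of unitaries $u_0(k)$
on $\Hf$ with
\begin{equation}\label{u0}
u_0(k)\psi(k)=\chi,\qquad u_0(k-\gamma^*)=u_0(k)\tau(\gamma^*)^{-1}.
\end{equation}
Such a family is part of the data in \cite{DP10}; Lemma~\ref{house} shows that
one always exists.

\subsection{Main result: effective dynamics for weak magnetic fields}

Write $H^{\mathcal Z}=\mathcal ZH^\eps\mathcal Z^{-1}$ and
$\mathcal H_{\rm ref}=L^2(\R^d/\Gamma^*;\Hf)$, and put
\[
\kappa=k-A(\eta),\qquad H_0(k,\eta)=\Hper(\kappa)+\phi(\eta).
\]
Let $\Op_\eps$ be the usual Weyl quantization $\eta\mapsto i\eps\nabla_k$, acting on
$\Hf$-valued tempered distributions in $k$. The following is
\cite[Theorem 3.12]{DP10}.

\begin{teo}\label{hof}
Assume {\upshape(A$_{\rm w}$)}, {\upshape(B)}, {\upshape(C)} and {\upshape(D)}.

\smallskip\noindent\textbf{1. Almost-invariant subspace:} there is an orthogonal
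projection $\Pi_\eps=\Op_\eps(\pi^\tau)+\Or(\eps^\infty)$ on $\mathcal H_\tau$, where
$\pi^\tau\asymp\sum_j\eps^j\pi_j$ and $\pi_0=P(\kappa)$, such that \eqref{C1} holds
for $H^{\mathcal Z}$ and $\Pi_\eps$.

\smallskip\noindent\textbf{2. Effective dynamics:} there is a unitary
$U_\eps=\Op_\eps(u^\tau)+\Or(\eps^\infty)$ from $\mathcal H_\tau$ onto
$\mathcal H_{\rm ref}$, where $u^\tau\asymp\sum_j\eps^ju_j$ has principal part
$u_0(\kappa)$, such that \eqref{C2} and \eqref{C3} hold for $H^{\mathcal Z}$,
$\Pi_\eps$, $U_\eps$ and $\Heff=\Op_\eps(\chi h\chi^\dagger)$. Here $h$ is a periodic
Hermitian matrix symbol with principal part $\E(\kappa)+\phi(\eta)$, and
\begin{equation}\label{hformal}
\chi h\chi^\dagger\asymp u^\tau\moy\pi^\tau\moy H_0\moy\pi^\tau\moy u^{\tau\dagger}.
\end{equation}
The symbols $\pi^\tau$ and $u^\tau$ are $\Cb$ in $(k,\eta)$, uniformly in $\eps$, and
transform under $\Gamma^*$ like $P$ and $u_0$.
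\end{teo}

\subsection*{Proof of Theorem \ref{hof}}

We use case (Hof), with $E=\Hf$. Writing $x=\gamma+\theta$, $\theta\in M$, and
$\eta=\eps\gamma$ identifies $L^2(\R^d)$ with $L^2(\Omega;\Hf)$.

\subsubsection*{Step 1. Trial symbols}
Let $\mathcal C^s=\Cb\big([0,1]\times\R^d;(\mathcal F^s)^m\big)$. For
$f\in\mathcal C^0$ define $\sigma f$ by
\begin{equation}\label{sigma}
(\sigma f)_\gamma(\eps,\eta+\eps\gamma/2)(\theta)
=\e^{iA(\eta)\cdot y}f(\eps,\eta;y),\qquad y=\gamma+\theta .
\end{equation}
By (B), differentiating the phase or the shift produces only factors
polynomially bounded in $\gamma$. So $\sigma$ is a bijection from $\mathcal C^0$
onto $\A(\Hf^m)$, and it commutes with multiplication by $\eps$.
By \eqref{Op}, for $\zeta\in\ell^2(\Gamma;\C^m)$,
\begin{equation}\label{wannier}
(\Op(\sigma f)\zeta)(x)=\sum_{\gamma\in\Gamma}\e^{iA(\eps\gamma)\cdot(x-\gamma)}
f(\eps,\eps\gamma;x-\gamma)\,\zeta_\gamma .
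\end{equation}
Thus $f(\eps,\eps\gamma;\cdot)$ plays the role of the Wannier functions at the
site $\gamma$.

Take $\V=\sigma(\mathcal C^2)$, which is closed under resummation by
Lemma~\ref{borel}. For $f\in\mathcal C^2$, each term of \eqref{wannier} lies in
$\mathcal F^2$. This space is contained in $\Dom H^\eps$, since $C_c^\infty$ is
dense in it and $H^\eps:\mathcal F^2\to L^2$ is continuous. Applying $H^\eps$ to
such a term replaces $f$ by $H(\eps,\eta)f$, where
\[
H(\eps,\eta)=\tfrac12\big(-i\nabla_y-A_\Gamma(y)-A(\eta+\eps y)+A(\eta)\big)^2
+V_\Gamma(y)+\phi(\eta+\eps y).
\]
All derivatives of $A(\eta+\eps y)-A(\eta)$ and of $\phi(\eta+\eps y)$, including
those of order zero, are polynomially bounded in $y$, uniformly in $(\eps,\eta)$.
Hence $f\mapsto H(\eps,\eta)f$ maps $\mathcal C^2$ into $\mathcal C^0$. Put
$\sH\sigma f=\sigma(H(\eps,\eta)f)$. The identity in (H1) holds on finitely
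supported $\zeta$. It extends to all $\zeta$ because $H^\eps$ is closed and both
quantizations are bounded.

\subsubsection*{Step 2. The linear equation}
For $f\in\mathcal C^0$ let $\hat f(k,\eta)=\mathcal Z[f(0,\eta;\cdot)](k)$. Let
$\Theta(k)$ be multiplication by $\e^{ik\cdot\theta}$ on $L^2(M)$. By \eqref{sigma},
and since $H(0,\eta)=\Hper+\phi(\eta)$,
\[
\sigma f\equiv\Theta(k)\hat f(\kappa,\eta),\qquad
\sH\sigma f\equiv\Theta(k)\big(\Hper(\kappa)+\phi(\eta)\big)\hat f(\kappa,\eta),
\]
the second formula for $f\in\mathcal C^2$. So the first part of (H2) holds with
\[
w^0=\sigma(\mathcal Z^{-1}\psi)\equiv\Theta(k)\psi(\kappa),\qquad
g^0=\E(\kappa)+\phi(\eta).
\]
Given $r=\sigma f$, we seek $v=\sigma f'$ and $c=\hat c(\kappa,\eta)$. The potential
$\phi$ cancels from \eqref{homol}, which becomes
\begin{equation}\label{sylv}
\Hper(k)\hat f'-\hat f'\,\E(k)-\psi(k)\hat c=\hat f .
\end{equation}
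Consider the operator
\[
L(k):\mathcal D^m\to\Hf^m,\qquad
L(k)\varphi=\big(\Hper(k)+iP(k)\big)\varphi-\varphi\,\E(k).
\]
For fixed $k$, diagonalizing $\E(k)$ turns it into the direct sum of the operators
$\Hper(k)+iP(k)-\E_n(k)$, $n\in\mathcal I$. These are invertible on $\Ran P(k)$
because of the term $i$, and on its orthogonal complement by (C). As $L(k)$ is
smooth and invertible, its inverse is smooth. It commutes with $P(k)$ and
preserves equivariance. Therefore
\[
\hat f'=L^{-1}(1-P)\hat f,\qquad \hat c=-\psi^\dagger\hat f
\]
solve \eqref{sylv}, since $P\hat f'=0$. By \eqref{Ziso}, $\hat f'$ comes from an
element $f'\in\mathcal C^2$. The function $\hat c$ is $\Cb$ and periodic in $k$, so
$c\in\A(M_m)$ by (B). This proves (H2).

\subsubsection*{Step 3. Return to the Bloch-Floquet representation}
By \eqref{u0}, $u^0=u_0(\kappa)\Theta(k)^{-1}$ is periodic in $k$. It belongs to
$\A(\B(\Hf))$ and $u^0w^0\equiv\chi$. So Proposition~\ref{main} applies to $H^\eps$.
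Fourier series identify $L^2(\Omega;\Hf)$ with $\mathcal H_{\rm ref}$, $\Op$ with
$\Op_\eps$, and $\mathcal Z^{-1}$ with multiplication by $\Theta(k)$. Define
\[
\Pi_\eps=\Theta^{-1}\Pi\,\Theta,\qquad U_\eps=U\Theta .
\]
All operator identities and estimates of the theorem are now proved.

It remains to identify the symbols. We use the composition theorem
\cite[Appendix A]{Teu03}: if $a,b$ are operator-valued and $\Cb$ on $\R^{2d}$,
uniformly in $\eps$, then $\Op_\eps(a)\Op_\eps(b)=\Op_\eps(a\moy b)$, where $a\moy b$
is in the same class and is asymptotic to the Moyal series. Since $M$ is
bounded, $\Theta\in\Cb$. So we can take
\[
\pi^\tau=\Theta^\dagger\moy\pi\moy\Theta,\qquad u^\tau=u\moy\Theta .
\]
Their principal parts are $P(\kappa)$ and $u_0(\kappa)$. Their behaviour under
$\Gamma^*$ follows from $\Theta(k-\gamma^*)=\Theta(k)\tau(\gamma^*)^{-1}$.

By \eqref{piq} and the last claim of Proposition~\ref{main}, formula
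\eqref{hformal} reduces to the identity of formal power series
\begin{equation}\label{dict}
H_0\moy(\Theta^\dagger\moy w)\asymp\Theta^\dagger\moy\sH w,\qquad w=\sigma f\in\V .
\end{equation}
Let $F(\eta;y)$ be the right side of \eqref{sigma}. The Moyal series gives
$\Theta^\dagger\moy b\asymp\e^{-ik\cdot\theta}b(k,\eta-\eps\theta/2)$, so that
$\Theta^\dagger\moy w\asymp\mathcal Z[F(\eta-\eps y/2;y)]$, a series with
coefficients in $\mathcal D^m$. Inside $\mathcal Z[\,\cdot\,]$, left Moyal
multiplication by a function of $\eta$ acts as the same function of
$\eta+\eps y/2$, and that by $-i\nabla_\theta+k$ acts as
$-i\nabla_y-\frac{i\eps}2\nabla_\eta$. On $F$, by the chain rule, these become the
same function of $\eta+\eps y$, and $-i\nabla_y$. Finally, the Moyal square of each
component of $-i\nabla_\theta+k-A_\Gamma-A(\eta)$ is its ordinary square. Hence
$H_0\moy{}$ acts on $F$ as
$\frac12(-i\nabla_y-A_\Gamma-A(\eta+\eps y))^2+V_\Gamma+\phi(\eta+\eps y)$.
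This operator is $\e^{iA(\eta)\cdot y}H(\eps,\eta)\e^{-iA(\eta)\cdot y}$, which proves
\eqref{dict}.\qed

\subsection{Hofstadter-like Hamiltonians}

Take $d=2$, $m=1$, $\phi=0$ and $A(\eta)=\frac\iota2\eta^\perp$, and write the band
as $\E_*(k)=\sum_\gamma b_\gamma\e^{-ik\cdot\gamma}$. Inserting the principal part
of $h$ in \eqref{Op} gives the following.

\begin{concl}
On the almost-invariant subspace of an isolated band satisfying {\upshape(D)},
the operator \eqref{BL} with $B=\eps$ is unitarily equivalent, up to $\Or(\eps)$,
to the matrix
$\big(b_{\gamma-\gamma'}\,\e^{i\iota\eps\,\gamma'\wedge\gamma/2}\big)_{\gamma,\gamma'}$
on $\ell^2(\Gamma)$.
\end{concl}

\section{Space-adiabatic theory for the Harper regime}

\subsection{Separation of scales and the Landau bands}

Assume (A$_{\rm s}$), put $B=\delta^{-2}$ in \eqref{BL}, and let
$H^\delta=\delta^2H_{\rm BL}$. Introduce the kinetic momentum, the cyclotron radius
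and the centre of the orbit,
\[
K=\delta\Big(-i\nabla-\frac{\iota}{2\delta^2}x^\perp\Big),\qquad
\xi=\iota K^\perp,\qquad R=x-\delta\xi .
\]
Then $[\xi_1,\xi_2]=i\iota$, $[R_1,R_2]=-i\iota\delta^2$ and $[R_j,\xi_l]=0$.
Choose generators $e_1,e_2$ of $\Gamma$ with $e_1\wedge e_2=1$, and write
$R=P_{\rm s}e_1+Q_{\rm s}e_2$ and $\xi=P_{\rm f}e_1-Q_{\rm f}e_2$.
By the Stone--von Neumann theorem we may identify $L^2(\R^2)$ with
$L^2(\R;\Hf)$, $\Hf=L^2(\R)$, in such a way that $Q_{\rm s}=\eta$,
$P_{\rm s}=-i\iota\delta^2\partial_\eta$, and $(Q_{\rm f},P_{\rm f})$ is the
Schr\"odinger pair on $\Hf$ with commutator $i\iota$. These are the variables of
\cite[\S4.2]{DP10}. We are in case (Har), with $\eps=\delta$.

The oscillator $\Xi=\frac12|K|^2=\frac12|\xi|^2$ on $\Hf$ has simple eigenvalues
$\lambda_n=n+\frac12$, with normalized eigenvectors $\psi_n$. The norms
$\|\Xi^N\cdot\|$ define the topology of the Schwartz space $\mathscr S(\R)$.
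Put $z=ke_1+\eta e_2$ and, for a smooth periodic function $F$, let
\begin{equation}\label{Fdelta}
F^\delta(z)=F(z+\delta\xi)=\sum_{p\in\Gamma^*}\widehat F(p)\,
\e^{ip\cdot z}\,\e^{i\delta p\cdot\xi}.
\end{equation}
Since $\Op(\e^{ip\cdot z})=\e^{ip\cdot R}$, multiplication by $F(x)$ is
$\Op(F^\delta)$. Thus $H^\delta=\Op(H_\delta)$, where
\begin{equation}\label{Hdelta}
H_\delta(z)=\Xi-\frac\delta2\big(K\cdot A_\Gamma^\delta+A_\Gamma^\delta\cdot K\big)
+\delta^2\big(V_\Gamma+\tfrac12|A_\Gamma|^2\big)^\delta .
\end{equation}
As in \cite{DP10}, let $\widetilde H_\delta$ be the Taylor polynomial of $H_\delta$
in $\delta$ of degree
\[
\nu=4\ \text{ if }A_\Gamma=0,\qquad \nu=2\ \text{ otherwise},
\]
and let $\widetilde H^\delta=\Op(\widetilde H_\delta)$. The coefficients of
$\widetilde H_\delta$ have degree at most two in $\xi$. So $H^\delta-\Xi$ and
$\widetilde H^\delta-\Xi$ are symmetric with $\Xi$-bound $\Or(\delta)$, and both
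Hamiltonians are self-adjoint on $L^2(\R;\Dom\Xi)$.

\subsection{Main result: effective dynamics for strong magnetic fields}

Fix a set $\mathcal I$ of $m$ consecutive Landau levels, and let
$\chi=(\psi_n)_{n\in\mathcal I}$.

\begin{teo}\label{har}
Assume {\upshape(A$_{\rm s}$)}. Let $H$ be either $H^\delta$ or
$\widetilde H^\delta$, and let $H_\bullet$ be its symbol.

\smallskip\noindent\textbf{1. Almost-invariant subspace:} there is an orthogonal
projection $\Pi=\Op(\pi)+\Or(\delta^\infty)$, where $\pi\asymp\sum_j\delta^j\pi_j$ and
$\pi_0=\pi_{\rm r}$, such that \eqref{C1} holds with $\eps=\delta$.

\smallskip\noindent\textbf{2. Effective dynamics:} there is a unitary
$U=\Op(u)+\Or(\delta^\infty)$, where $u\asymp\sum_j\delta^ju_j$ and $u_0=1$, such that
\eqref{C2} and \eqref{C3} hold. Here $\Heff=\Op(\chi h\chi^\dagger)$ is bounded and
commutes with $\Pi_{\rm r}$, and
$\chi h\chi^\dagger\asymp u\moy\pi\moy H_\bullet\moy\pi\moy u^\dagger$.

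\smallskip\noindent\textbf{3. Truncation:} the operators constructed for
$H=\widetilde H^\delta$ also satisfy
\[
[H^\delta,\Pi]=\Or(\delta^{\nu+1}),\qquad
U\Pi H^\delta\Pi U^{-1}=\Heff+\Or(\delta^{\nu+1}).
\]
\textbf{4. Leading terms:} $\Heff=\Pi_{\rm r}H\Pi_{\rm r}+\Or(\delta^2)$, and the
error is $\Or(\delta^6)$ if $A_\Gamma=0$. For $A_\Gamma=0$ and a single level
$\lambda_*$ one has, on $\Ran\Pi_{\rm r}\simeq L^2(\R)$,
\begin{equation}\label{harper}
\Heff=\lambda_*+\delta^2\Op\big(V_\Gamma(z)\big)
+\delta^4\,\frac{\lambda_*}2\,\Op\big((\Delta V_\Gamma)(z)\big)+\Or(\delta^6).
\end{equation}
\end{teo}

The choice $H=\widetilde H^\delta$ gives \cite[Theorem 4.7]{DP10}. There the
Laplacian in \eqref{harper} is written in the coordinates $(k,\eta)$, as
$|e_1|^2\partial_\eta^2-2e_1\cdot e_2\,\partial_\eta\partial_k+|e_2|^2\partial_k^2$, and
the error is $\Or(\delta^5)$. The choice $H=H^\delta$ removes the restriction on the
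order discussed in \cite[Remark 4.8]{DP10}.

\subsection*{Proof of Theorem \ref{har}}

\subsubsection*{Step 1. Trial symbols}
Take $E=\mathscr S(\R)$ and $\V=\A(E^m)$, and define $\sH w=H_\bullet\moy w$ by
\eqref{product}. The components of $K$ and $\xi$ are continuous on $E$. The operator
$\e^{i\delta p\cdot\xi}$ is a translation times a modulation. It acts on $E$ smoothly
in $\delta$, and all its derivatives obey seminorm bounds polynomial in $p$.
The Fourier coefficients in \eqref{Fdelta} decrease rapidly, so $\sH$ maps $\V$ into
$\V$. The same bounds, applied to the integral remainder in Taylor's formula, give
\begin{equation}\label{taylor}
(H_\delta-\widetilde H_\delta)\moy w\in\delta^{\nu+1}\V,\qquad w\in\V .
\end{equation}
Since $w\in\A((\Dom\Xi)^m)$, the operator $\Op(w)$ maps into $L^2(\R;\Dom\Xi)$, and
$H\Op(w)=\Op(\sH w)$ by \eqref{Op}. This is (H1).

\subsubsection*{Step 2. The linear equation}
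Take $w^0=\chi$ and
$g^0=\chi^\dagger H_\bullet\chi\equiv\operatorname{diag}(\lambda_n)_{n\in\mathcal I}$.
Equation \eqref{homol} is solved, column by column, by
\begin{equation}\label{vn}
v_n=(\Xi-\lambda_n)^{-1}(1-\pi_{\rm r})\,r_n,\qquad c=-\chi^\dagger r .
\end{equation}
The reduced resolvent is bounded and commutes with $\Xi$. So it is continuous on
$E$, and $v\in\V$. This proves (H2). Proposition~\ref{main} with $u^0=1$, together
with \eqref{piq}, gives parts 1 and 2. By \eqref{taylor},
$(H^\delta-\widetilde H^\delta)\Pi=(H^\delta-\widetilde H^\delta)WS^2W^*$ is
$\Or(\delta^{\nu+1})$. This estimate and its adjoint give part 3.

\subsubsection*{Step 3. Leading terms}
The initial error $\rho(w^0,g^0)=(1-\pi_{\rm r})H_\bullet\chi$ lies in $\delta^j\V$ with
$j=1$. If $A_\Gamma=0$ we can take $j=3$, because the term $\delta^2V_\Gamma(z)$ is
scalar. Starting the recursion at order $j$, we get $W=X+Y$ with
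$Y\in\delta^j\Op(\V)$. Every correction \eqref{vn} satisfies $\chi^\dagger v=0$, so
$X^*Y=\Or(\delta^\infty)$. Consequently
\[
S-1,\qquad Y^*HY,\qquad Y^*HX=Y^*(1-\Pi_{\rm r})HX+\Or(\delta^\infty)
\]
are all $\Or(\delta^{2j})$. Hence $J^*HJ=SW^*HWS=X^*HX+\Or(\delta^{2j})$, which is the
first claim of part 4.

For one level with eigenvector $\psi_*$, write
$p\cdot\xi=|p|(\omega\mathfrak a+\bar\omega\mathfrak a^\dagger)/\sqrt2$, where
$\mathfrak a$ is the lowering operator of $\Xi$ and $|\omega|=1$. In the state $\psi_*$
the odd moments of $p\cdot\xi$ vanish and the second moment is $\lambda_*|p|^2$. Thus
\[
\langle\psi_*,\e^{i\delta p\cdot\xi}\psi_*\rangle
=1-\tfrac12\delta^2\lambda_*|p|^2+\Or(\delta^4|p|^4),
\]
and for the truncated exponential the remainder is absent. Inserting this in
\eqref{Fdelta} and \eqref{Hdelta} gives \eqref{harper}.\qed

\subsection{Harper-like Hamiltonians and coupling of Landau bands}

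Let $\iota=1$, $\mathfrak a=(K_1+iK_2)/\sqrt2$ and
$\psi_{n+1}=(n+1)^{-1/2}\mathfrak a^\dagger\psi_n$. The term of order $\delta$ in
\eqref{Hdelta} is $-A_\Gamma(z)\cdot K=-(b\,\mathfrak a+\bar b\,\mathfrak a^\dagger)$, where
$b=(A_{\Gamma,1}-iA_{\Gamma,2})(z)/\sqrt2$. So part 4 also yields the coupling of
Landau bands found in \cite[\S4.8]{DP10}, up to the choice of phases of the $\psi_n$.

\begin{concl}
If $A_\Gamma=0$, the first non-constant term of the effective Hamiltonian of a Landau
level is the Harper-like operator $\delta^2\Op(V_\Gamma(z))$. For general $A_\Gamma$
and two consecutive levels $n$, $n+1$,
\[
\Heff=\begin{pmatrix}\lambda_n&0\\0&\lambda_{n+1}\end{pmatrix}
-\delta\sqrt{n+1}\begin{pmatrix}0&\Op(b)\\ \Op(b)^*&0\end{pmatrix}+\Or(\delta^2).
\]
\end{concl}

\appendix
\section{Some technical results}

For completeness we prove Borel's classical lemma, and the existence of the family
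\eqref{u0}.

\begin{lem}\label{borel}
For every Fr\'echet space $F$, the space $C^\infty([0,1];F)$ is closed under
resummation. In particular, so are $\A(E)$ and $\mathcal C^2$.
\end{lem}

\begin{proof}
Take $\vartheta\in C_c^\infty(\R)$ equal to one near zero, and put
$v=\sum_j\eps^j\vartheta(\eps/\eps_j)v_j$. The derivatives of order less than $j$ of
the $j$-th term are $O(\eps_j)$ in every seminorm. Choose $\eps_j$ so that they are at
most $2^{-j}$ in the first $j$ seminorms. Then the series converges in $C^\infty$.
The function $v-\sum_{j<n}\eps^jv_j$ vanishes to order $n$ at zero, so Taylor's formula
shows that it is $\eps^n$ times a smooth function.
\end{proof}

\begin{lem}\label{house}
Under {\upshape(D)} there is a smooth family of unitaries satisfying \eqref{u0}.
\end{lem}

\begin{proof}
The isometries $\Psi(k)=\Theta(k)\psi(k)$ are smooth and periodic, so they form a
compact set. Taking $m$ vectors far out in an orthonormal basis of $\Hf$, we obtain an
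isometry $\chi'$ with $\|\chi'^\dagger\Psi(k)\|\le\frac12$ for all $k$. Put
$D=\Psi-\chi'$ and $N=D^\dagger\Psi=1-\chi'^\dagger\Psi$. Then $N$ is invertible and
$D^\dagger D=N+N^\dagger$. It follows that $Q=1-DN^{-1}D^\dagger$, a block version of
Householder's reflection, is unitary and satisfies $Q\Psi=\chi'$. Let $C$ be a constant
unitary with $C\chi'=\chi$, and take $u_0(k)=C\,Q(k)\,\Theta(k)$.
\end{proof}

\begin{thebibliography}{DGR04}\small

\bibitem[AHS78]{AHS78} J. Avron, I. Herbst, B. Simon.
Schr\"odinger operators with magnetic fields. I. General interactions.
\emph{Duke Math. J.} 45 (1978), 847--883.

\bibitem[Bel88]{Bel88} J. Bellissard.
$C^*$-algebras in solid state physics. 2D electrons in a uniform magnetic field.
In \emph{Operator Algebras and Applications}, Vol. 2, Cambridge University Press, 1988.

\bibitem[Blo58]{Blo58} C. Bloch.
Sur la th\'eorie des perturbations des \'etats li\'es.
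\emph{Nucl. Phys.} 6 (1958), 329--347.

\bibitem[CHP26]{CHP26} H. D. Cornean, B. Helffer, R. Purice.
A fresh look at the Peierls-Onsager substitution. arXiv:2601.16745.

\bibitem[CPT26]{CPT26} H. D. Cornean, G. Peluso, M. H. Thorn.
Almost invariant subspaces in the topologically non-trivial setting: a pedestrian
approach. arXiv:2610.16393.

\bibitem[dC60]{dC60} J. des Cloizeaux.
Extension d'une formule de Lagrange \`a des probl\`emes de valeurs propres.
\emph{Nucl. Phys.} 20 (1960), 321--346.

\bibitem[DGR04]{DGR04} M. Dimassi, J.-C. Guillot, J. Ralston.
On effective Hamiltonians for adiabatic perturbations of magnetic Schr\"odinger
operators. \emph{Asymptot. Anal.} 40 (2004), 137--146.

\bibitem[DL11]{DL11} G. De Nittis, M. Lein.
Applications of magnetic $\Psi$DO techniques to SAPT.
\emph{Rev. Math. Phys.} 23 (2011), 233--260.

\bibitem[DP10]{DP10} G. De Nittis, G. Panati.
Effective models for conductance in magnetic fields: derivation of Harper and
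Hofstadter models. arXiv:1007.4786.

\bibitem[FT16]{FT16} S. Freund, S. Teufel.
Peierls substitution for magnetic Bloch bands.
\emph{Anal. PDE} 9 (2016), 773--811.

\bibitem[HS89]{HS89} B. Helffer, J. Sj\"ostrand.
\'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper.
In \emph{Schr\"odinger Operators}, Lecture Notes in Physics 345, Springer, 1989.

\bibitem[Kat76]{Kato} T. Kato.
\emph{Perturbation Theory for Linear Operators}, 2nd edition. Springer, 1976.

\bibitem[Lut51]{Lut51} J. M. Luttinger.
The effect of a magnetic field on electrons in a periodic potential.
\emph{Phys. Rev.} 84 (1951), 814--817.

\bibitem[Nen91]{Nen91} G. Nenciu.
Dynamics of band electrons in electric and magnetic fields: rigorous justification of
the effective Hamiltonians. \emph{Rev. Mod. Phys.} 63 (1991), 91--127.

\bibitem[PST03]{PST03} G. Panati, H. Spohn, S. Teufel.
Effective dynamics for Bloch electrons: Peierls substitution and beyond.
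\emph{Comm. Math. Phys.} 242 (2003), 547--578.

\bibitem[RS]{RS} M. Reed, B. Simon.
\emph{Methods of Modern Mathematical Physics}, Vols. II and IV.
Academic Press, 1975 and 1978.

\bibitem[Teu03]{Teu03} S. Teufel.
\emph{Adiabatic Perturbation Theory in Quantum Dynamics}.
Lecture Notes in Mathematics 1821, Springer, 2003.

\bibitem[Wan62]{Wan62} G. H. Wannier.
Dynamics of band electrons in electric and magnetic fields.
\emph{Rev. Mod. Phys.} 34 (1962), 645--655.

\end{thebibliography}
\end{document}
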